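# Pointwise Spectral Asymptotics out of the Diagonal: an Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ivrii's uniform asymptotics for the kernel $e_h(x,y,\tau)$ of the spectral projector of a semiclassical Schrödinger operator near turning points. The remainder is $O(h^{1-d})$ for $d\ge3$ and $O(h^{-4/3})$ for $d=2$, and no microhyperbolicity is needed. The same formula yields the finer two-dimensional estimates, one of which has to be corrected.

The tools are Van Vleck's approximation, Duhamel's formula and integration by parts in time.

## 1. Introduction

Let $d\ge2$, $0<h\le1$, and let $A$ be a self-adjoint operator in $L^2(X)$, $X\supset B(0,1)$, whose domain contains $C_0^\infty(B(0,1))$ and which acts there as
$$A=\sum_{j,k}(hD_j-V_j(x))g^{jk}(x)(hD_k-V_k(x))+V(x).\tag{1.1}$$
The coefficients are real and smooth, and $(g^{jk})$ is symmetric and positive definite, with inverse $(g_{jk})$. We compare the kernel $e_h(x,y,\tau)$ of $\mathbf 1_{(-\infty,\tau)}(A)$ with the Weyl expression
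$$e_h^{\mathsf W}(x,y,\tau)=(2\pi h)^{-d}\int_{\{a(z,\xi)<\tau\}}e^{i\langle v,\xi\rangle/h}\,d\xi,\qquad z=\tfrac12(x+y),\quad v=x-y,\tag{1.2}$$
where $a(x,\xi)=\sum g^{jk}(\xi_j-V_j)(\xi_k-V_k)+V$ is the principal symbol.

If $|V-\tau|\ge\epsilon_0$, the difference is $O(h^{1-d})$. This is proved in [7] by Hörmander's method [5]. In [8] Ivrii admitted turning points, under the microhyperbolicity condition
$$|V(x)-\tau|+|\nabla V(x)|\ge\epsilon_0\qquad\text{in }B(0,1).\tag{1.3}$$
His proof combines adapted coordinates, propagation of singularities, an oscillatory integral in a mixed position–momentum representation, stationary phase, and rescaling to the case without turning points. A shorter route, sketched in [8, Section 4], still rests on that case. For $x=y$ see [6, Section 5.3], and for the scaling limit at distance $O(h^{2/3})$ from a turning point see [2].

We prove the main theorem of [8] without any of these tools, and without (1.3).

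**Theorem 1.1.** *Uniformly in $x,y\in B(0,\frac12)$ and in bounded $\tau$,*
$$e_h(x,y,\tau)=e_h^{\mathsf W}(x,y,\tau)+\begin{cases}O(h^{1-d}),&d\ge3,\\ O(h^{-4/3}),&d=2.\end{cases}\tag{1.4}$$

To state the refinement for $d=2$, evaluate all coefficients at $z$ and put
$$r^2=\sum g_{jk}v_jv_k,\qquad \gamma=\det(g_{jk})^{1/2},\qquad w=\tau-V,\qquad F^2=\sum g^{jk}\partial_jV\partial_kV,$$
$$B_{jk}=\partial_jV_k-\partial_kV_j,\qquad \beta=-\tfrac16\sum v_jB_{jk}g^{kl}\partial_lV,\qquad \Phi^{\mathsf W}(t)=\tfrac14r^2+t\sum V_jv_j+t^2w,$$
with $r,F\ge0$. The correction term is the absolutely convergent integral
$$e_{\mathsf{corr},h}=-\frac{\gamma}{8\pi^2h}\int_{\mathbb R}e^{i\Phi^{\mathsf W}(t)/(ht)}\Bigl(e^{i(\beta t^2-F^2t^3/12)/h}-1\Bigr)\frac{dt}{t^2}.\tag{1.5}$$
Let $\ell=\max(|v|,|V(x)-\tau|,|V(y)-\tau|,h^{2/3})$ and fix $\epsilon\in(0,1)$. Set $\varsigma=1$ in the *singular zone* $|4w^2-r^2F^2|<\epsilon w^2$, and $\varsigma=0$ elsewhere.

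**Theorem 1.2.** *Let $d=2$, assume (1.3), and let $x,y\in B(0,\frac12)$.*

(i) *We have*
$$|e_h-e_h^{\mathsf W}-e_{\mathsf{corr},h}|\le Ch^{-1}+C\varsigma\min\bigl(h^{-2/3}\ell^{-1},\,h^{-5/3}\ell^{3/2}\bigr).\tag{1.6}$$

(ii) *With $u=|v|h^{-1/3}\ell^{-1/2}$,*
$$|e_h-e_h^{\mathsf W}|\le C\Bigl(h^{-1}+h^{-1/2}\ell^{-5/4}+\varsigma h^{-2/3}\ell^{-1}+h^{-1}\ell^{-1/2}\min(u,u^{-1})^{3/2}\Bigr).\tag{1.7}$$

(iii) *If $|v|\ge\epsilon\ell$, then $|e_h|\le Ch^{-1}+Ch^{-2/3}\ell^{-1}$.*

(iv) *If $x=y$ and $F\ne0$, then with $\kappa=(hF/2)^{2/3}$*
$$e_h(x,x,\tau)=\frac{\gamma\kappa}{4\pi h^2}\int_0^\infty\lambda\operatorname{Ai}(\lambda-w/\kappa)\,d\lambda+O(h^{-1}).\tag{1.8}$$

**Remark 1.3.** We refer to [8] by the numbering of its arXiv version.

(i) The symbol in [8, (1.9)] is printed without the $V_j$. They must be included, since already constant $V_j$ multiply $e_h$ by $e^{i\sum V_jv_j/h}$.

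(ii) The expression in condition (1.11) of [8] equals $4w^2-r^2F^2+O(\ell^3)$. So that condition gives $\varsigma=0$, with a smaller $\epsilon$, unless $\ell\asymp1$, where $\varsigma$ is immaterial. Its failure for small $\epsilon$ forces $|v|\asymp\ell$ or $\ell\asymp h^{2/3}$. Thus Theorem 1.2 gives the estimates of [8, Theorem 1.2(ii)–(v)]. Here (1.5) replaces the correction term written there in adapted coordinates, and $e_h^{\mathsf W}$ is kept in [8, (1.15)].

(iii) The remaining statement, [8, Theorem 1.2(i)], is what (1.7) would give without its last term. That term is harmless if $|V-\tau|\ge\epsilon_0$ or $|v|\asymp\ell$. In general it cannot be dropped, and the statement is false as printed (Proposition 5.1). By (1.6), it becomes true once the correction term is added.

**Plan of the paper.** *General idea.* We write $e_h$, up to the Tauberian error, and $e_h^{\mathsf W}$, exactly, as integrals over time alone with the weight $h^{-d/2}(it)^{-1-d/2}$. Times much shorter than $|v|+h$ contribute negligibly to the difference. For the other times the two phases differ by $O(|t|^3/h)$, because of a symmetry. Taking absolute values gives
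$$h^{-d/2}\int_{ch}^\infty t^{-1-d/2}\min(1,t^3/h)\,dt,\tag{1.9}$$
which is already the remainder in (1.4). No stationary point has to be found, and the size of $V-\tau$ plays no role.

*Section 2* treats the singularity at $t=0$ and the Weyl expression.

*Section 3* proves Theorem 1.1. The approximate propagator is Van Vleck's [12], with Hadamard's recursion for the amplitudes; see [3, 13] for global constructions on $\mathbb R^d$. The Tauberian step is a form of the Levitan–Hörmander argument [5]. Integrals over time alone have been used near turning points for the harmonic oscillator in [4], formally for general potentials in [1], and for the toy-models in [8].

*Section 4* deduces Theorem 1.2 from the same integral by van der Corput's lemma.

*Section 5* contains the counterexample and comments on sharpness.

From now on $\tau=0$, which is achieved by replacing $V$ with $V-\tau$.

## 2. Toy-model

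Our only model is the operator with coefficients frozen at $z$.

### 2.1. Integrals over time

Let $\Psi=\Psi(0)+t\tilde\Psi(t)$ be real and smooth on $[-T,T]$, with $\Psi(0)\ge0$. For $\nu\in\mathbb R$ and $f\in C_0^\infty((-T,T))$ define, using the principal branch,
$$I_\nu(\Psi,f)=\lim_{\delta\to+0}\int(it+\delta)^{-\nu}e^{-\Psi(0)/(it+\delta)}e^{i\tilde\Psi(t)}f(t)\,dt.\tag{2.1}$$
If $\nu\le0$, or if $f$ vanishes near $0$, this is the ordinary integral of $(it)^{-\nu}e^{i\Psi/t}f$. For $\nu>1$ we use the same notation when $\Psi,f$ are smooth on $\mathbb R$ and $f$ is bounded. A change of variable gives
$$I_\nu(\Psi,f)=\rho^{1-\nu}I_\nu\bigl(\rho^{-1}\Psi(\rho\,\cdot),f(\rho\,\cdot)\bigr),\qquad\rho>0.\tag{2.2}$$

**Proposition 2.1.** *Let $\Psi$ range over a bounded subset of $C^\infty([-T,T])$.*

(i) *The limit (2.1) exists and is continuous in $(\Psi,f)$. The integrals in (2.1) are bounded uniformly in $\delta\le1$ when $f$ is bounded in $C^\infty$.*

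(ii) *If $\Psi_\sigma=(1-\sigma)\Psi_0+\sigma\Psi_1$, then*
$$I_\nu(\Psi_1,f)-I_\nu(\Psi_0,f)=-\int_0^1I_{\nu+1}\bigl(\Psi_\sigma,(\Psi_1-\Psi_0)f\bigr)\,d\sigma.$$

(iii) *If $|\Psi-t\Psi'|\ge c>0$ on $[-T,T]$, then for all $f$, all $\omega>0$ and each integer $M\ge\max(\nu,0)$*
$$|I_\nu(\omega\Psi,f)|\le C\omega^{-M}\max_{k\le M}\sup|(t\partial_t)^kf|.$$

*Proof.* (i) The product of the first two factors in (2.1) is holomorphic for $\operatorname{Im}t\le0$ and is bounded there by $|it+\delta|^{-\nu}$. On $[-T,T]$ split $e^{i\tilde\Psi}f$ into a Taylor polynomial of degree at least $\nu$ and a remainder. In the integral containing the polynomial, replace $[-T,T]$ by the lower semicircle. Both integrands are now uniformly bounded, and dominated convergence applies.

(ii) Writing $it=(it+\delta)-\delta$, we get from (i)
$$I_{\nu+1}(\Psi,itf)=I_\nu(\Psi,f).\tag{2.3}$$
Now differentiate the integral in (2.1) with respect to $\sigma$, integrate over $[0,1]$, let $\delta\to0$ and use (2.3).

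(iii) Integrate by parts in $I_{\nu-2}(\Psi,f')$ before passing to the limit. By (2.3) and $\Psi-t\Psi'=\Psi(0)-t^2\tilde\Psi'$, the result is
$$I_\nu\bigl(\Psi,(\Psi-t\Psi')f\bigr)=I_{\nu-1}\bigl(\Psi,(\nu-2-t\partial_t)f\bigr).$$
Hence $I_\nu(\omega\Psi,f)=\omega^{-1}I_{\nu-1}(\omega\Psi,f_1)$ with $f_1=(\nu-2-t\partial_t)\bigl(f/(\Psi-t\Psi')\bigr)$. After $M$ such steps the index is non-positive, and we take absolute values. ∎

### 2.2. Calculations

**Proposition 2.2.** *With $c_d=(2\pi)^{-1}(4\pi)^{-d/2}$,*
$$e_h^{\mathsf W}(x,y,0)=c_dh^{-d/2}I_{1+d/2}(h^{-1}\Phi^{\mathsf W},\gamma).\tag{2.4}$$

*Proof.* Let $\mu=it+\delta$, $\delta>0$. Fubini's theorem and the Gaussian integral give
$$\int e^{-\mu\lambda}e_h^{\mathsf W}(x,y,h\lambda)\,d\lambda=\frac{(2\pi h)^{-d}}{\mu}\int e^{(i\langle v,\xi\rangle-\mu a(z,\xi))/h}d\xi=\frac{\gamma\,e^{(-r^2/(4\mu)+i\sum V_jv_j+\mu w)/h}}{\mu(4\pi h\mu)^{d/2}}.$$
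The right-hand side is integrable in $t$. Apply Fourier inversion at $\lambda=0$ and let $\delta\to0$. ∎

## 3. General case

### 3.1. Preliminary remarks

The interior elliptic estimate and Sobolev's embedding on balls of radius $h/4$ give
$$\sup_{B(0,1/2)}|f|\le Ch^{-d/2}\|(A+i)^df\|_{L^2},\qquad f\in D(A^d).\tag{3.1}$$
They also show that $((A+i)^{-d}f)(x)=\langle f,k_x\rangle$ with $k_x\in L^2$ continuous in $x$. So for a bounded, rapidly decreasing Borel function $\varphi$, the operator $\varphi(A)$ has the continuous kernel $\langle(A^2+1)^d\varphi(A)k_y,k_x\rangle$. By the Cauchy–Schwarz inequality, for two such functions
$$|\varphi|\le\varphi_1\quad\Longrightarrow\quad|\varphi(A)(x,y)|^2\le\varphi_1(A)(x,x)\,\varphi_1(A)(y,y).\tag{3.2}$$

The kernel $e_h$ is continuous even if $A$ is not semibounded. Indeed, for $f$ in the range of the projector, $e^{is\sqrt{-A}}f$ is annihilated by the elliptic operator $D_s^2+A$. Hence the projector maps $L^2$ continuously into $C^\infty(B(0,1))$.

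### 3.2. Hamiltonian trajectories

Write $\Delta=\sum\partial_jg^{jk}\partial_k$, acting in $x$, and fix $N=4d$.

**Proposition 3.1.** *There are $\epsilon_1\in(0,\frac18)$ and smooth real functions $\Phi,b_0,\dots,b_N$ of $(t,x,y)$, defined for $y\in B(0,\frac34)$ and $|t|,|v|\le\epsilon_1$, with the following properties.*

(i) *$\Phi(0,x,y)=\frac14\operatorname{dist}(x,y)^2$ in the metric $(g_{jk})$.*

(ii) *For fixed $z$, both $\Phi$ and $b_0$ are even in $(t,v)$, and*
$$\Phi=\Phi^{\mathsf W}+O\bigl((|t|+|v|)^4\bigr),\qquad b_0=\gamma+O\bigl((|t|+|v|)^2\bigr).\tag{3.3}$$

(iii) *With $S=\Phi/t$ and $b=\sum_{n\le N}(iht)^nb_n$, for $t\neq0$*
$$(hD_t+A_x)\bigl((it)^{-d/2}e^{iS/h}b\bigr)=-h^2(iht)^N(it)^{-d/2}e^{iS/h}\Delta b_N.\tag{3.4}$$

*Proof.* (a) The Hamiltonian
$$a_t(x,\xi)=t^2a(x,\xi/t)=\sum g^{jk}(\xi_j-tV_j)(\xi_k-tV_k)+t^2V$$
is smooth in the parameter $t$, including $t=0$. Let $(Q(s),P(s))$ be its trajectory from $(y,\eta)$. At $(t,\eta)=0$ we have $Q(1)=y$ and $\partial_\eta Q(1)=2(g^{jk}(y))$. So the equation $Q(1)=x$ has a unique small solution $\eta(t,x,y)$, which is smooth. Put
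$$\Phi=\int_0^1\bigl(\langle P,\dot Q\rangle-a_t\bigr)ds=\int_0^1\Bigl(\tfrac14\sum g_{jk}(Q)\dot Q_j\dot Q_k+t\sum V_j(Q)\dot Q_j-t^2V(Q)\Bigr)ds.$$
For $t=0$ the curve $Q$ is a geodesic, which gives (i). For $t\ne0$ the curve $(Q(s/t),P(s/t)/t)$ is a trajectory of $a$ that goes from $y$ to $x$ in time $t$, and $S$ is its action. Therefore
$$\partial_tS+a(x,\partial_xS)=0,\qquad\partial_x\Phi=P(1),\qquad\partial_y\Phi=-\eta.\tag{3.5}$$

(b) Put
$$Y=\dot Q(1)=\partial_\xi a_t(x,\partial_x\Phi),\qquad Z=t\partial_t+\langle Y,\partial_x\rangle,\qquad L=Z+\tfrac12(\operatorname{div}_xY-d).$$
By (3.5), the left-hand side of (3.4) equals
$$-iht^{-1}(it)^{-d/2}e^{iS/h}(Lb-iht\Delta b).$$
Thus (iii) holds if $Lb_0=0$ and $(L+n)b_n=\Delta b_{n-1}$.

Fix $y$ and use $(t,\eta)$ as coordinates instead of $(t,x)$. Replacing $(t,\eta)$ by $(st,s\eta)$ replaces $Q(1)$ by $Q(s)$. So $Z$ is the Euler field $t\partial_t+\langle\eta,\partial_\eta\rangle$. Its divergence with respect to $dt\,d\eta=J\,dt\,dx$, where $J=\det\partial_x\eta$, is $d+1$. This says that $ZJ+(\operatorname{div}_xY-d)J=0$. We may therefore take
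$$b_0=(2^dJ)^{1/2}=\det(-2\partial_x\partial_y\Phi)^{1/2},\qquad b_n=b_0\int_0^1s^{n-1}(b_0^{-1}\Delta b_{n-1})(st,s\eta)\,ds.$$

(c) The curve $(Q(1-s),-P(1-s))$ is a trajectory of $a_{-t}$ from $x$ to $y$. Hence $\Phi(t,x,y)=\Phi(-t,y,x)$, and the same holds for $b_0$. This is the evenness in (ii).

Both $P$ and $Q-z$ are $O(|t|+|v|)$. Hamilton's equations then show that $\ddot Q$, and so $\dot Q-v$, is $O((|t|+|v|)^2)$. Thus $\Phi=\Phi^{\mathsf W}+O((|t|+|v|)^3)$. Also $b_0=\gamma$ at $(t,v)=0$. Evenness removes the next Taylor term of each function and gives (3.3). ∎

### 3.3. Propagator under the integral sign

Fix $\epsilon_2\in(0,\epsilon_1]$ and $\psi\in C_0^\infty(B(0,\epsilon_2))$ equal to $1$ on $B(0,\epsilon_2/2)$. Then fix a sufficiently small $T\le\epsilon_1/4$. By Proposition 3.1(i) we can ensure that
$$|\Phi-t\partial_t\Phi|\ge c>0\qquad\text{for }|t|\le T,\quad\epsilon_2/2\le|v|\le\epsilon_2.\tag{3.6}$$
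Let $\chi\in C_0^\infty((-T,T))$ be even and equal to $1$ on $[-T/2,T/2]$. Let $U(t)$ be the operator with kernel
$$(4\pi h)^{-d/2}(it)^{-d/2}e^{iS/h}\psi(v)b.$$
The cut-off $\psi$ discards fast particles, so $U(t)$ need not be close to $e^{-itA/h}$. However, the error disappears after integration in $t$.

**Proposition 3.2.** *Let $\chi_*\in C_0^\infty((-T,T))$ and $j\in\{0,1\}$. For $x,y\in B(0,\frac12)$, the kernel of $\frac1{2\pi}\int(it+0)^{-j}\chi_*(t)e^{-itA/h}dt$ equals*
$$c_dh^{-d/2}I_{j+d/2}(h^{-1}\Phi,\chi_*\psi b)+O(1),\tag{3.7}$$
*with the remainder measured in $L^\infty$.*

*Proof.* (a) Let $f\in C_0^\infty(B(0,\frac12))$ and $\mu=it+\delta$. Let $U_\delta(t)$ be $U(t)$ regularized as in (2.1). In geodesic normal coordinates $y'$ centred at $x$,
$$U_\delta(t)f(x)=\int(4\pi h\mu)^{-d/2}e^{-|y'|^2/(4h\mu)}G(t,x,y')\,dy'=(2\pi)^{-d}\int e^{-h\mu|\xi|^2}\hat G(t,x,\xi)\,d\xi.$$
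Here $G$ is smooth and compactly supported in $y'$. Moreover $G(0,x,0)=f(x)$, because $b_0(0,x,x)$ cancels the Jacobian.

So, for fixed $h$, the function $U_\delta(t)f(x)$ is smooth in $(\delta,t,x)$ up to $\delta=0$. It is supported in $B(0,\frac34)$, and $U(0)f=f$. Let $\delta\to0$ in $\frac1{2\pi}\int\mu^{-j}\chi_*U_\delta f\,dt$. By Proposition 2.1(i), the main term of (3.7) is the kernel of $\frac1{2\pi}\int(it+0)^{-j}\chi_*U\,dt$.

(b) Put $R(t)=(hD_t+A)U(t)$. Duhamel's formula, valid in $D(A^d)$ by (a), reads
$$W(t):=U(t)f-e^{-itA/h}f=\frac ih\int_0^te^{-i(t-s)A/h}R(s)f\,ds.$$
Since $W(0)=0$, we can drop the $+0$ and integrate $W$ against $\zeta(t)=(it)^{-j}\chi_*(t)$. We treat $t>0$; negative times are handled in the same way. Substituting $t=s+\sigma$,
$$\int_0^\infty\zeta W\,dt=\frac ih\int_0^Te^{-i\sigma A/h}f_\sigma\,d\sigma,\qquad f_\sigma=\int_0^\infty\zeta(s+\sigma)R(s)f\,ds.\tag{3.8}$$

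(c) By (3.4), the kernel of $(A+i)^dR(s)$ has the form
$$h^{-d/2}(is)^{-\nu}e^{i\Phi/(hs)}\bigl(G_1+(hs)^NG_2\bigr),\qquad\nu=\tfrac52d+1\le N-1.$$
Here $G_1,G_2$ are bounded in $C^\infty$ and supported in $|v|\le\epsilon_2$. The term $G_1$ comes from $[A,\psi]$, so (3.6) holds on its support.

The function $f_\sigma$ is the limit in $D(A^d)$, as $\delta\to0$, of the same integral with the weight
$$\zeta_\delta(s)=\zeta(s+\sigma)(1-\chi(s/\delta))\mathbf 1_{s>0}.$$
Each $(s\partial_s)^k(s\zeta_\delta)$ is bounded uniformly in $\sigma\ge0$ and $\delta>0$. Hence the kernel of $(A+i)^d\int\zeta_\delta R\,ds$ is $O(h^{N-d/2})$. For $G_2$ this is immediate. For $G_1$ it is Proposition 2.1(iii) with index $\nu+1$, $\omega=h^{-1}$ and $M=N$. Therefore
$$\|(A+i)^df_\sigma\|_{L^2}\le Ch^{N-d/2}\|f\|_{L^1}.$$
By unitarity and (3.1), the left-hand side of (3.8) is at most $Ch^{N-d-1}\|f\|_{L^1}$ on $B(0,\frac12)$. This proves (3.7). ∎

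Define the *Tauberian expression*
$$e_h^{\mathsf T}=c_dh^{-d/2}I_{1+d/2}(h^{-1}\Phi,\chi\psi b).$$

**Corollary 3.3.** *For $x,y\in B(0,\frac12)$, the difference $e_h-e_h^{\mathsf T}$ is $O(h^{1-d})$ if $d\ge3$, and $O(h^{-1}\log(2/h))$ if $d=2$.*

*Proof.* The function $\Theta(\lambda)=\frac1{2\pi}\int(it+0)^{-1}\chi(t)e^{-it\lambda}dt$ is the convolution of $\mathbf 1_{(-\infty,0)}$ with a Schwartz function of integral $1$. So $\varphi=\mathbf 1_{(-\infty,0)}-\Theta$ decreases rapidly. Choose $\chi_0\in C_0^\infty((-T,T))$ with $\hat\chi_0\ge\mathbf 1_{[0,1]}$, and set
$$\chi_1(t)=\chi_0(t)\sum_{k\in\mathbb Z}e^{ikt}\sup_{[k,k+1]}|\varphi|.$$
Then $\chi_1\in C_0^\infty((-T,T))$ and $\hat\chi_1\ge|\varphi|$. Apply Proposition 3.2 to $\Theta(A/h)$ and to $\hat\chi_1(A/h)$, and use (3.2). All the kernels are continuous, so for every $x,y$
$$|e_h-e_h^{\mathsf T}|\le C+Ch^{-d/2}\sup_{x=y}|I_{d/2}(h^{-1}\Phi,\chi_1b)|.\tag{3.9}$$

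Split the last integral by the cut-off $\chi(t/h)$. The function $h^{-2}\Phi(hs,x,x)$ is bounded in $C^\infty$ with respect to $s$. So the part near $0$ is $O(h^{1-d/2})$, by (2.2) and Proposition 2.1(i). The other part is at most $C\int_{Th/2}^Tt^{-d/2}dt$. ∎

### 3.4. Proof of Theorem 1.1

Let $\bar\Phi=\Phi^{\mathsf W}+tH(t,v)$, where $H$ is a real cubic form with bounded coefficients. Theorem 1.1 needs only $H=0$. Put $\bar S=\bar\Phi/t$, and let $\bar e_h$ be (2.4) with $\bar\Phi$ in place of $\Phi^{\mathsf W}$. For $|v|>\epsilon_2$, where $\psi b=0$, we set $\Phi=\bar\Phi$.

**Proposition 3.4.** *With $\rho=|v|+h$,*
$$e_h^{\mathsf T}-\bar e_h=c_dh^{-d/2}\int(1-\chi(t/\rho))(it)^{-1-d/2}\bigl(\chi\psi b\,e^{iS/h}-\gamma e^{i\bar S/h}\bigr)dt+O(h^{2-d}).\tag{3.10}$$

*Proof.* Let $\nu=1+d/2$ and $\omega=\rho/h$. By (2.2), the omitted part is $c_d(h\rho)^{-d/2}$ times
$$I_\nu(\omega\Psi_1,f_1)-I_\nu(\omega\Psi_0,f_0),\tag{3.11}$$
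where
$$\Psi_1(s)=\rho^{-2}\Phi(\rho s),\quad\Psi_0(s)=\rho^{-2}\bar\Phi(\rho s),\quad f_1(s)=\chi(s)\,(\chi\psi b)(\rho s),\quad f_0(s)=\chi(s)\gamma.$$
By (3.3), these four functions are bounded in $C^\infty$, and $\Psi_1-\Psi_0$ and $f_1-f_0$ are $O(\rho^2)$ in $C^\infty$. By Proposition 2.1(ii), the difference (3.11) equals
$$I_\nu(\omega\Psi_1,f_1-f_0)-\omega\int_0^1I_{\nu+1}\bigl(\omega\Psi_\sigma,(\Psi_1-\Psi_0)f_0\bigr)d\sigma.$$

This is $O(\rho^2\omega^{-2})=O(h^2)$. Indeed, if $|v|\le h$, then $1\le\omega\le2$ and Proposition 2.1(i) applies. If $|v|\ge h$, then $\Psi_\sigma(0)\ge c$. Since $T$ is small, $|\Psi_\sigma-s\Psi_\sigma'|\ge c/2$ on $[-T,T]$, and Proposition 2.1(iii) applies. Finally, $(h\rho)^{-d/2}\le h^{-d}$. ∎

*Proof of Theorem 1.1.* Take $H=0$, so that $\bar e_h=e_h^{\mathsf W}$. On the support of the integrand in (3.10) we have $|v|+h\le C|t|$. There (3.3) gives, for $|t|\le T$,
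$$S-\bar S=O(|t|^3),\qquad\chi\psi b-\gamma=O(t^2)=O(|t|^3/h).$$
So the bracket in (3.10) is $O(\min(1,|t|^3/h))$; for $|t|\ge T$ this bound is trivial. Hence the integral term in (3.10) is at most a constant times (1.9). Now
$$\int_0^\infty t^{-1-k/2}\min(1,t^3/h)\,dt=C_kh^{-k/6},\qquad k=2,3.$$
For $d=2$ this shows that (1.9) is $O(h^{-4/3})$. For $d\ge3$ we use $t^{-1-d/2}\le Ch^{(3-d)/2}t^{-5/2}$ on $t\ge ch$, and get $O(h^{1-d})$. Corollary 3.3 completes the proof. ∎

## 4. Dimension two

In this section $d=2$ and (1.3) holds. The constants $\epsilon_2$ and $T$ are taken small depending also on $\epsilon_0$ and $\epsilon$.

We use van der Corput's lemma in the following form. Suppose that, on an interval of bounded length, $\phi$ is real, $\phi'$ is bounded in $C^k$, and $|\phi'|+\dots+|\phi^{(k)}|\ge c$. Then over this interval
$$\Bigl|\int e^{i\Lambda\phi}f\,ds\Bigr|\le C\Lambda^{-1/k}\|f\|_{C^1},\qquad\Lambda>0.\tag{4.1}$$
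This follows from [11, Chapter VIII, §1] after splitting into boundedly many intervals, on each of which one derivative stays away from $0$.

### 4.1. Preliminary remarks

**Proposition 4.1.** (i) *We have*
$$\Phi=\Phi^{\mathsf W}+\beta t^3-\tfrac1{12}F^2t^4+O\bigl(r^2(r+|t|)^2+t^6\bigr),\tag{4.2}$$
*and the remainder obeys the same bound after applying $(t\partial_t)^k$.*

(ii) *$e_h=e_h^{\mathsf T}+O(h^{-1})$.*

*Proof.* (i) By evenness, it suffices to find the quartic Taylor terms of degree $0$ and $1$ in $v$. Let $(x(s),\xi(s))$ be the trajectory of $a$ from $z$ to $z$ in time $t$ constructed in Proposition 3.1. It stays in a bounded set. With $p_j=\xi_j-V_j(x)$, $g=(g^{jk})$ and $B=(B_{jk})$,
$$\dot x=2gp,\qquad\dot p=-\nabla V+2Bgp-\sum(\nabla g^{kl})p_kp_l.$$
From $\int_0^t\dot x\,ds=0$ we get successively $p=O(t)$, $x=z+O(t^2)$ and $\int_0^tp\,ds=O(t^4)$. Hence
$$p(0)=\tfrac t2\nabla V+O(t^2),\qquad\ddot p=-2Bg\nabla V+O(t).$$
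The trapezoidal rule gives $\frac12(p(0)+p(t))=-\frac16t^2Bg\nabla V+O(t^3)$. By (3.5), at $v=0$
$$\partial_tS=w-\tfrac14F^2t^2+O(t^3),\qquad\partial_{v_j}S=\tfrac12(\xi_j(0)+\xi_j(t))=V_j-\tfrac16t^2(Bg\nabla V)_j+O(t^3).$$
This proves (4.2).

(ii) We return to (3.9). Since $\chi_1b$ is a constant plus $O(t)$, it suffices to show that $\int_{Th\le|t|\le T}e^{iS/h}t^{-1}dt$ is bounded when $x=y$. In this case $S=wt-F^2t^3/12+O(t^5)$ is smooth.

On $|t|\le Th^{1/3}$ we can replace $S$ by $wt$ with an error $O(1)$. What is left is a bounded Dirichlet integral. Next, by (1.3), either $|S'|\ge c$ or $|S'''|\ge c$ on $[-T,T]$. By (4.1), $e^{iS/h}$ has a primitive that is $O(h^{1/3})$. Integration by parts then bounds the contribution of $|t|\ge Th^{1/3}$. ∎

In (3.10) we can replace $\psi b$ by $\gamma$ and insert $\chi(t)$ in the second term, since both changes are $O(t^2)$ and bounded. Thus
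$$e_h-\bar e_h=-\frac{\gamma}{8\pi^2h}\int(1-\chi(t/\rho))\chi(t)\bigl(e^{iS/h}-e^{i\bar S/h}\bigr)\frac{dt}{t^2}+O(h^{-1}).\tag{4.3}$$
We shall use two choices of $\bar S$:

- $S^{\mathsf W}=\Phi^{\mathsf W}/t$, for which $\bar e_h=e_h^{\mathsf W}$;
- $S^{\mathsf c}=S^{\mathsf W}+\beta t^2-F^2t^3/12$, for which $\bar e_h=e_h^{\mathsf W}+e_{\mathsf{corr},h}$.

If $|v|\ge\epsilon_2$, the integral in (4.3) is bounded. So we assume $|v|\le\epsilon_2$. A smooth dyadic partition of unity splits the integral into terms $K_\theta$ supported in $\theta/2\le|t|\le2\theta$, where $\theta\in2^{\mathbb Z}$ and $c\rho\le\theta\le2T$. Put
$$m=r^2\theta^{-2}+|w|+\theta^2,\qquad\Lambda=\theta m/h.$$

**Proposition 4.2.** *Let $f$ be supported in $\frac12\le|s|\le2$. Then*
$$\Bigl|\int e^{iS(\theta s)/h}f(s)\,ds\Bigr|\le C\Lambda^{-\alpha}\|f\|_{C^2}\tag{4.4}$$
*for every $\alpha\in[0,2]$, except for a bounded number of* resonant *values of $\theta$. For these values:*

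(i) *$m\asymp w$, and either $\theta\asymp r/\sqrt w$ or $\theta\asymp\sqrt w$;*

(ii) *if $\varsigma=0$, then (4.4) holds with $\alpha=\frac12$;*

(iii) *if $\varsigma=1$, then $\theta^2\asymp r\asymp w$, and (4.4) holds with $\alpha=\frac13$.*

*The same is true for $S^{\mathsf c}$. It is true for $S^{\mathsf W}$ with $m^{\mathsf W}=r^2\theta^{-2}+|w|$ in place of $m$; in that case resonances have $\theta\asymp r/\sqrt w$ and admit $\alpha=\frac12$.*

*Proof.* Let $q(t)=r^2/(4t^2)+F^2t^2/4$. By (1.3), $|w|+q\asymp m$ for $|t|\asymp\theta$. By (4.2) and $r\le m$,
$$(t\partial_t)^k\bigl(S'-(w-q)\bigr)=O(r^4\theta^{-2}+r\theta+\theta^4)=O\bigl((r^2+\theta)m\bigr).$$
The constants do not depend on $\epsilon_2$ and $T$, so this is an arbitrarily small multiple of $m$. Thus $\phi(s)=S(\theta s)/(\theta m)$ has bounded derivatives of positive order, and lower bounds for them can be read from $w-q$.

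If $|w-q|\ge\frac13(|w|+q)$ throughout $\theta/2\le|t|\le2\theta$, then $|\phi'|\ge c$. Two integrations by parts give $\alpha=2$, and $\alpha=0$ is trivial.

Otherwise call $\theta$ resonant. Then $q\asymp w\asymp m$, which implies (i). Since $(t\partial_t)^2q=4q$, estimate (4.1) applies with $k=3$. If $\varsigma=0$, it applies with $k=2$, because
$$4w^2-r^2F^2=4(w-q)(w+q)+(tq')^2.$$
If $\varsigma=1$, then $w\asymp rF$ is small, so $F\asymp1$ by (1.3). Hence $r\asymp w$, and (iii) follows.

The argument for $S^{\mathsf c}$ is identical. For $S^{\mathsf W}$ replace $F$ by $0$; there is then no error term. ∎

### 4.2. Proof of Theorem 1.2

Suppose that $(S-\bar S)(\theta s)/h=O(E)$ in $C^2$. If $E\le1$, we put $e^{i(S-\bar S)/h}-1$ into the amplitude. If $E\ge1$, we estimate the two exponentials separately. Thus
$$|K_\theta|\le C\theta^{-1}\min(1,E)\,\Lambda^{-\alpha}\tag{4.5}$$
whenever $\alpha$ is admissible for both phases. For $\bar S=S^{\mathsf W}$ we use the smaller parameter $\Lambda=\theta m^{\mathsf W}/h$.

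(a) *Statement (i).* Take $\bar S=S^{\mathsf c}$. By (4.2) and $r\le C\theta$, we may take $E=\theta^2\Lambda=(r^2\theta+|w|\theta^3+\theta^5)/h$. With $\alpha=\frac12$, (4.5) becomes
$$|K_\theta|\le C\min(E^{1/2},E^{-1/2}).$$
Since $E$ at least doubles when $\theta$ doubles, these terms have a bounded sum.

There remain the resonances with $\varsigma=1$, for which (4.5) gives $C\min(h^{1/3}w^{-1},h^{-2/3}w^{3/2})$. This is bounded if $w\le h^{2/3}$, and otherwise $w\asymp\ell$. Now (1.6) follows from (4.3).

(b) *Statement (ii).* If $\ell\le Ch^{2/3}$, it follows from Theorem 1.1. So let $\ell\asymp r+|w|$. Take $\bar S=S^{\mathsf W}$ and $E=\theta^3/h$, and fix a small $c_0>0$.

For $\theta\ge c_0\sqrt\ell$ we have $\Lambda\ge c\ell^2/(\theta h)$. With $\alpha=\frac12$ these terms sum to $O(h^{1/2}\ell^{-5/4})$. Resonances with $\varsigma=1$ add $O(h^{1/3}\ell^{-1})$.

For $\theta\le c_0\sqrt\ell$ we have $m\ge m^{\mathsf W}\ge c\ell$. With $\alpha=\frac32$, a non-resonant term is $O(\theta^{1/2}h^{1/2}\ell^{-3/2})$, and the sum is again $O(h^{1/2}\ell^{-5/4})$. A resonance in this range has $w\asymp\ell$. Since $c_0$ is small, $\theta\asymp\sqrt w$ is excluded. So $\theta\asymp r/\sqrt\ell\asymp uh^{1/3}$, and $\alpha=\frac12$ is admissible. Then (4.5) gives $C\ell^{-1/2}u^{-3/2}\min(1,u^3)$. This proves (1.7).

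(c) *Statement (iii).* If $|v|\ge\epsilon\ell$, the last term of (1.7) is $O(h^{-1/2}\ell^{-5/4})$. So is
$$|e_h^{\mathsf W}|=\frac{\gamma\sqrt{w_+}}{2\pi hr}\bigl|J_1(r\sqrt{w_+}/h)\bigr|,$$
by the Bessel bound $|J_1(s)|\le Cs^{-1/2}$. Finally, $h^{-1/2}\ell^{-5/4}\le h^{-2/3}\ell^{-1}$.

(d) *Statement (iv).* On the diagonal $\varsigma=0$ and $\beta=0$. By (1.6) and a shift of the contour,
$$e_h(x,x,0)=\frac{\gamma}{8\pi^2h}\int_{\operatorname{Im}t=-1}(it)^{-2}e^{i(wt-F^2t^3/12)/h}dt+O(h^{-1}).$$
Substitute $t=hs/\kappa$ and insert $(is)^{-2}=\int_0^\infty\lambda e^{-is\lambda}d\lambda$. The integral in $s$ equals $2\pi\operatorname{Ai}(\lambda-w/\kappa)$, which gives (1.8). ∎

## 5. A counterexample and final remarks

**Proposition 5.1.** *Let $A=h^2D_1^2+h^2D_2^2-x_1$ in $L^2(\mathbb R^2)$ and $\tau=0$. Let $x=(w,r/2)$ and $y=(w,-r/2)$, with $w=h^{1/4}$ and $r=2h^{1/3}\sqrt w$. For small $h$ we have $\ell=h^{1/4}\ge h^{1/3}$ and $\varsigma=0$, but*
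$$\limsup_{h\to0}h^{9/8}\,|e_h(x,y,0)-e_h^{\mathsf W}(x,y,0)|>0.$$

*Proof.* Here $S=r^2/(4t)+wt-t^3/12$ exactly. Use (4.3) with $\bar S=S^{\mathsf W}$. By part (b) above, the terms $K_\theta$ outside a range $\theta\asymp h^{1/3}$ sum to $O(h^{1/2}\ell^{-5/4})=O(1)$. After the substitution $t=h^{1/3}s$, the remaining terms give
$$h^{-1/3}\int e^{i\omega(s+1/s)}\bigl(e^{-is^3/12}-1\bigr)f(s)\frac{ds}{s^2},\qquad\omega=h^{-5/12}.$$
Here $f$ is bounded in $C_0^\infty(\mathbb R\setminus0)$ and equals $1$ near $s=\pm1$. Stationary phase at these two points yields
$$e_h-e_h^{\mathsf W}=-\frac{h^{-9/8}}{4\pi^{3/2}}\Bigl(\operatorname{Re}\bigl[e^{i(2\omega+\pi/4)}(e^{-i/12}-1)\bigr]+o(1)\Bigr).\qquad∎$$

The effect comes from the short trajectory between $x$ and $y$. It is bent by the field and takes time about $h^{1/3}$, so its action differs from that of the straight segment by about $h/12$.

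**Remark 5.2.** (i) The remainder $O(h^{-4/3})$ in Theorem 1.1 is sharp. If $x=y$, $w=0$ and $F\ne0$, then $e_h^{\mathsf W}=0$, while the integral in (1.8) equals $-\operatorname{Ai}'(0)>0$.

(ii) The constants in Theorem 1.1 depend only on $d$, the ellipticity constant, and bounds for finitely many derivatives of $g^{jk}$, $V_j$ and $V-\tau$ in $B(0,1)$. Outside this ball only self-adjointness was used.

(iii) The diagonal bounds behind Corollary 3.3 and Proposition 4.1(ii) are $L^\infty$ estimates for spectral clusters. Such estimates were obtained for general quasimodes, by other methods, in [9] for $d\ge3$ and in [10] for $d=2$.
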